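# A short proof that stationary max-stable Markov processes are max-autoregressive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry and Eyi-Minko proved that a stationary simple max-stable Markov process is, up to time reversal, max-autoregressive of order one. We give a short, self-contained proof by one-variable calculus. It applies the inequality $pq\ge(p+q-1)^+$ inside the Chapman–Kolmogorov integral and shows that max-stability forces equality. No spectral representation or exponent measure is used, and only two bivariate marginals need to be max-stable.

## 1. The theorem

Let $F,F',F_n$ $(n\in\mathbb Z)$ be independent unit Fréchet variables, so that $\mathbb P(F\le y)=e^{-1/y}$ for $y>0$. A random vector or process is *simple max-stable* if its margins are unit Fréchet and, for every $n$, the pointwise maximum of $n$ independent copies, divided by $n$, has the original law. We write $\vee$ for maximum.

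The max-AR(1) process with parameter $a\in[0,1]$ is
$$
X_a(t)=\bigvee_{n\le t}(1-a)a^{t-n}F_n\quad(a<1),\qquad X_1(t)=F_0,\qquad t\in\mathbb Z .
$$
It is stationary with unit Fréchet margins. It is Markov because
$$
X_a(t+1)=aX_a(t)\vee(1-a)F_{t+1}.\tag{1}
$$
Two consecutive values of $X_a$ have the law
$$
M_a:=\text{law of }\bigl(F,\ aF\vee(1-a)F'\bigr).
$$

**Theorem 1.** *Let $\eta=(\eta(t))_{t\in\mathbb Z}$ be a stationary Markov process. Suppose that $\eta$ is simple max-stable, or merely that the pairs $(\eta(0),\eta(1))$ and $(\eta(0),\eta(2))$ are. Then, for some $a\in[0,1]$, $\eta$ has the law of $(X_a(t))_{t\in\mathbb Z}$ or of $(X_a(-t))_{t\in\mathbb Z}$.*

### Previous work

For simple max-stable $\eta$, this is the main theorem of Dombry and Eyi-Minko [3], who also deduce a continuous-time version. To my knowledge, theirs is the only previous proof. It rests on de Haan's spectral representation [4] and on their formula for conditional distributions of max-stable processes [2]. It has three stages:

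1. Conditional independence at three times gives a dichotomy for the spectral process.
2. A uniqueness lemma for exponent measures on shift-invariant cones characterizes $X_a$ by the cone that carries its spectral process.
3. The spectral process of $\eta$ is shown to lie in such a cone, with separate arguments for $0<a<1$, $a=1$ and $a=0$.

Papastathopoulos and Strokorb [6] showed that, for a max-stable vector with a positive continuous density, two subvectors that are conditionally independent given the remaining coordinates are independent. This does not give Theorem 1, since $M_a$ has no density when $a>0$.

### What is new

The new ingredient is a comparison of the Chapman–Kolmogorov integral with the integral of an exact derivative, in (4)–(6) below. It yields the law of $(\eta(0),\eta(1))$ directly, and this law determines the chain. As a result:

- The results of [2] and [4] are not needed. We start from the definition of max-stability.
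- Stages 2 and 3 disappear, and all values of $a$ are treated at once.
- No trivariate distribution is computed, which is why the weaker hypothesis in Theorem 1 suffices.

From [3] I keep the idea of seeking a dichotomy at three times and varying a scale parameter. Scaling is used similarly in [6]. Writing the Chapman–Kolmogorov equation through partial derivatives of bivariate distribution functions goes back to Darsow, Nguyen and Olsen [1].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats continuous time.

## 2. Max-stable pairs

The facts in this section are classical (see [5, 7]). We prove them so that the argument is self-contained.

Let $(\xi,\zeta)$ be a simple max-stable pair. Its *dependence function* $\ell$ is defined by
$$
e^{-\ell(x,y)}=S(x,y):=\mathbb P(x\xi\le1,\ y\zeta\le1),\qquad x,y\ge0 .
$$
It determines the law of the pair and is nondecreasing in each variable. Also $\ell(x,0)=x$ and $\ell(x,y)\ge\ell(0,y)=y$. From the definition of $M_a$,
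$$
(\zeta,\xi)\sim M_a\iff \ell(x,y)=(ax\vee y)+(1-a)x=x+(y-ax)^+ .\tag{2}
$$

**The function $\ell$ is finite, continuous and homogeneous.** The function $S$ is continuous because the margins are, and $S(0,0)=1$. Max-stability says that $S(x,y)=S(x/n,y/n)^n$. Hence $S>0$, and $\ell(tx,ty)=t\,\ell(x,y)$ for rational $t>0$, and so for all $t>0$.

**The function $\ell$ is convex.** By homogeneity, $x\xi\vee y\zeta$ has the law of $\ell(x,y)F$. For $r>1$ we have $\mathbb E F^{1/r}<\infty$ and therefore
$$
\ell(x^r,y^r)^{1/r}=\frac{\mathbb E\bigl[x\xi^{1/r}\vee y\zeta^{1/r}\bigr]}{\mathbb E F^{1/r}} .
$$
The right side is convex in $(x,y)$. Let $r\downarrow1$.

**The conditional law.** Write $\ell'$ for the right derivative of $\ell$ in $y$. By convexity, it is nondecreasing and right-continuous in $y$. By homogeneity, $\ell'(tx,ty)=\ell'(x,y)$. A convex homogeneous function is subadditive, so $0\le\ell(x,y+\delta)-\ell(x,y)\le\ell(0,\delta)=\delta$. Thus $\ell$ is Lipschitz in $y$ and $0\le\ell'\le1$. Consequently
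$$
\mathbb P(x\xi\le1,\ 1/\zeta\ge y)=e^{-\ell(x,y)}=\int_y^\infty\ell'(x,u)\,e^{-\ell(x,u)}\,du .
$$
Since $1/\zeta$ has density $e^{-u}$, this says that, for each $x>0$,
$$
\mathbb P(x\xi\le1\mid 1/\zeta=u)=\ell'(x,u)\,e^{u-\ell(x,u)}\quad\text{for almost every }u>0.\tag{3}
$$

## 3. The proof

**Proposition.** *Let $\xi_1$ and $\xi_2$ be conditionally independent given $\zeta$. Suppose that the pairs $(\xi_1,\zeta)$, $(\xi_2,\zeta)$ and $(\xi_1,\xi_2)$ are simple max-stable. Then $(\zeta,\xi_i)\sim M_a$ for some $i\in\{1,2\}$ and $a\in[0,1]$.*

*Proof.* Let $\ell_1,\ell_2,\ell_3$ be the dependence functions of the three pairs, in the order listed. Fix $x_1,x_2>0$, and put $c=\ell_3(x_1,x_2)$ and
$$
p(y)=\ell_1'(x_1,y),\qquad q(y)=\ell_2'(x_2,y),\qquad \varphi(y)=\ell_1(x_1,y)+\ell_2(x_2,y)-y .
$$
Let $t>0$. Condition on $1/\zeta=u$, use conditional independence and (3), and substitute $u=ty$:
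$$
\begin{aligned}
e^{-tc}&=\mathbb P(tx_1\xi_1\le1,\ tx_2\xi_2\le1)\\
&=\int_0^\infty \ell_1'(tx_1,u)\,\ell_2'(tx_2,u)\,e^{u-\ell_1(tx_1,u)-\ell_2(tx_2,u)}\,du
=t\int_0^\infty pq\,e^{-t\varphi}\,dy .
\end{aligned}\tag{4}
$$

The function $\varphi$ is continuous and convex, and $\varphi(y)\ge y$. So it attains its minimum $m$ at some $y_0\ge0$. Its right derivative $\varphi'=p+q-1$ is nonpositive before $y_0$ and nonnegative after. Hence
$$
e^{-tm}=t\int_{y_0}^\infty\varphi'\,e^{-t\varphi}\,dy=t\int_0^\infty(p+q-1)^+\,e^{-t\varphi}\,dy .\tag{5}
$$

Put
$$
h=pq-(p+q-1)^+=\min\{pq,\ (1-p)(1-q)\}\ge0,\qquad \lambda=e^{m-c}.
$$
Subtracting (5) from (4) and multiplying by $e^{tm}/t$ gives
$$
\frac{\lambda^t-1}{t}=\int_0^\infty h\,e^{-t(\varphi-m)}\,dy .\tag{6}
$$
The right side is nonincreasing in $t$. Comparing $t=2$ with $t=1$ gives $(\lambda^2-1)/2\le\lambda-1$, that is, $(\lambda-1)^2\le0$. So $\lambda=1$, and (6) shows that $h=0$ almost everywhere. Being right-continuous, $h$ vanishes everywhere.

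In particular $h(1)=0$, so at least one of the numbers
$$
p(1)=\ell_1'(1,1/x_1),\qquad q(1)=\ell_2'(1,1/x_2)
$$
is $0$ or $1$. This holds for every choice of $x_1$ and $x_2$. Hence one of the two functions $\ell_i'(1,\cdot)$ takes only the values $0$ and $1$ on $(0,\infty)$. That function is nondecreasing and $\ell_i(1,0)=1$, so
$$
\ell_i(1,y)=1+(y-a)^+\quad\text{for some }a\in[0,\infty].
$$
The bound $\ell_i(1,y)\ge y$ forces $a\le1$. By homogeneity and (2), $(\zeta,\xi_i)\sim M_a$. $\qquad\blacksquare$

*Proof of Theorem 1.* By stationarity and the Markov property, the Proposition applies to $(\xi_1,\zeta,\xi_2)=(\eta(-1),\eta(0),\eta(1))$. So $(\eta(0),\eta(1))$ or $(\eta(0),\eta(-1))$ has law $M_a$. Both $\eta$ and $\eta(-\,\cdot)$ are stationary Markov processes, and the law of such a process is determined by the joint law of its values at times $0$ and $1$. Hence one of them has the law of $X_a$. $\qquad\blacksquare$

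## 4. Continuous time

For completeness we also recover the continuous-time theorem of [3]. As there, we restrict the process to finer and finer grids.

Let $(U_i,T_i)$ be the points of a Poisson process on $(0,\infty)\times\mathbb R$ with intensity $u^{-2}\,du\,dt$. For $0<a<1$ put
$$
g_a(t)=-\log(a)\,a^t\,\mathbf 1_{\{t\ge0\}},\qquad Z_a(t)=\bigvee_iU_i\,g_a(t-T_i),
$$
and let $Z_1\equiv F$. Let $\check Z_a(t)$ be the left limit of $Z_a$ at $-t$.

We first record the basic properties of these processes, which are trivial for $a=1$. The process $Z_a$ is stationary, and its margins are unit Fréchet because $\int g_a=1$. For $t>0$,
$$
Z_a(s+t)=a^tZ_a(s)\vee\bigvee_{s<T_i\le s+t}U_i\,g_a(s+t-T_i).\tag{7}
$$
The last maximum is independent of $(Z_a(r))_{r\le s}$. It has the law of $(1-a^t)F$, because $\int_0^tg_a=1-a^t$. So $Z_a$ is Markov and $(Z_a(0),Z_a(t))\sim M_{a^t}$.

For $t\le1$, only the finitely many points with $s<T_i\le s+1$ and $U_ig_a(0)>aZ_a(s)$ can contribute to (7). So $Z_a$ is càdlàg and jumps only at times $T_i$. It follows that $\check Z_a$ is a càdlàg modification of $Z_a(-\,\cdot)$.

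**Theorem 2.** *Let $(\eta(t))_{t\in\mathbb R}$ be a stationary simple max-stable Markov process that is right-continuous in probability. Then $\eta$ has the finite-dimensional distributions of $Z_a$ or of $\check Z_a$ for some $a\in(0,1]$. In particular this holds if $\eta$ is càdlàg, and then the laws on Skorokhod space agree.*

*Proof.* By stationarity, $\eta$ is continuous in probability, so the hypotheses are invariant under time reversal. Theorem 1 applies to $(\eta(k2^{-n}))_{k\in\mathbb Z}$ for each $n\ge0$, and one of its two alternatives occurs infinitely often. Reversing time if necessary, we may assume that this chain has the law of some $X_{a_n}$ for all $n$ in an infinite set $N$.

Iterating (1) gives
$$
(\eta(0),\eta(k2^{-n}))\sim M_{a_n^k},\qquad k\ge1,\ n\in N.
$$
The laws $M_b$ are distinct by (2). Taking $k=2^n$ therefore shows that $a:=a_n^{2^n}$ does not depend on $n\in N$. Thus $(\eta(0),\eta(t))\sim M_{a^t}$ for all dyadic $t>0$, and by continuity in probability for all $t>0$.

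If $a$ were $0$, then $\eta(t)$ would be an independent copy of $\eta(0)$ for every $t>0$, contradicting continuity at $0$. So $a>0$. Now $\eta$ and $Z_a$ are Markov processes with the same bivariate laws, so they have the same finite-dimensional distributions. These determine the law of a càdlàg process. $\qquad\blacksquare$
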